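# Bialgebroids from skew monoidal categories: one-sided closedness and arbitrary units

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szlachányi proved that the skew monoidal structures on Mod-$A$ which are closed on both sides and have unit $A$ are the bialgebroids over $A$. We weaken both hypotheses. Over a noetherian ring, right closedness can be replaced by right exactness, and over a semisimple ring it can be dropped, provided there is no measurable cardinal. This proviso is necessary. Over any ring, we classify the closed structures whose unit is an arbitrary generator. With no condition on the unit, we show that the closed structures are precisely the corners of bialgebroids over larger base rings.

## 1. Introduction

Fix a commutative ring $k$. Algebras, categories and functors are $k$-linear, and products are $k$-bilinear. The case $k=\mathbb Z$ is the setting of [Sz12]. Let $A$ be an algebra and write $\otimes$ for $\otimes_A$.

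A *structure* on Mod-$A$ with unit $K$ means a right skew monoidal structure. It consists of a product $*$ and natural maps
$$\gamma_{L,M,N}:L*(M*N)\to(L*M)*N,\qquad \eta_N:N\to K*N,\qquad \varepsilon_M:M*K\to M$$
such that
$$(\gamma_{L,M,N}*P)\,\gamma_{L,M*N,P}\,(L*\gamma_{M,N,P})=\gamma_{L*M,N,P}\,\gamma_{L,M,N*P},\tag{1}$$
$$\gamma_{K,M,N}\,\eta_{M*N}=\eta_M*N,\tag{2}$$
$$\varepsilon_{M*N}\,\gamma_{M,N,K}=M*\varepsilon_N,\tag{3}$$
$$(\varepsilon_M*N)\,\gamma_{M,K,N}\,(M*\eta_N)=1,\tag{4}$$
$$\varepsilon_K\,\eta_K=1.\tag{5}$$
It is *left closed* if every $-*N$ has a right adjoint, *right closed* if every $M*-$ has one, and *closed* if both hold. An isomorphism of structures is a natural isomorphism of products compatible with $\gamma,\eta,\varepsilon$.

An $A$-bialgebroid means a right bialgebroid $B$, with source $s:A\to B$ and target $t:A^{\rm op}\to B$. A right $B$-module is an $A$-bimodule by $axa'=x\,t(a)s(a')$.

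### Previous results

**Theorem** (Szlachányi [Sz12, Theorem 9.1]). *The closed structures on Mod-$A$ with unit $A$ are precisely the $A$-bialgebroids.*

By Morita equivalence this covers every unit that is a finitely generated projective generator [Sz12, Corollary 9.2].

Lack and Street [LS, Theorem 5.2] extended the theorem to monoidal bicategories, and Abud Alcalá [Ab] developed this further. For rings and bimodules, their setting again requires a product closed on both sides and a finitely generated projective generator as unit. Szlachányi [Sz17] gave sufficient conditions for the algebras of the monad $K*-$ to form a monoidal category. Procházková [Pr] constructed skew monoidal structures with general units from actions of monoidal categories. Hovey [Ho] studied arbitrary units in the symmetric monoidal case.

To my knowledge, neither closedness nor the condition on the unit has previously been weakened in the classification for module categories.

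### New results

Call a set *non-measurable* if it carries no countably complete nonprincipal ultrafilter. Equivalently, its cardinality is below every measurable cardinal [Je, Chapter 10].

**Theorem A (closedness).** *Let $*$ be a left closed structure on Mod-$A$ with unit $K$.*

1. *If $A$ is left noetherian, every $M*-$ preserves direct sums indexed by non-measurable sets. If $A$ is right noetherian and $K$ is a generator, the same holds for direct sums of free modules.*
2. *Suppose there is no measurable cardinal. Under either hypothesis of part 1, $*$ is closed if and only if $A*-$ is right exact. If $A$ is semisimple, $*$ is always closed.*

*Conversely, if $\kappa$ is measurable and $k$ is a field with $|k|<\kappa$, then $\mathrm{Vect}_k$ has a left closed structure with unit $k$ that is not closed.*

For a right $A$-module $K$, call an $A$-bialgebroid $B$ *$K$-admissible* if the left $B$-module $K\otimes B$ is finitely generated projective. Here $A$ acts on $B$ by $a\cdot b=b\,t(a)$. We shall see that such a $B$ defines a closed structure with unit $K$ and product
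$$M*_{B,K}N=M\otimes\big(N\otimes \operatorname{Hom}_B(K\otimes B,B)\big).\tag{6}$$
The term in parentheses is a right $B$-module, hence an $A$-bimodule. For $K=A$, every $B$ is admissible and (6) is Szlachányi's product.

**Theorem B (generators as units).** *Let $A$ be any algebra and $K$ any generator of Mod-$A$. Then $B\mapsto *_{B,K}$ is a bijection from isomorphism classes of $K$-admissible $A$-bialgebroids to isomorphism classes of closed structures with unit $K$.*

Non-projective generators do occur as units (Example 6.5). Theorems A and B together strengthen Szlachányi's theorem in both respects.

**Corollary.** *Suppose there is no measurable cardinal. Let $A$ be left or right noetherian and let $K$ be a generator. Then the left closed structures with unit $K$ for which $A*-$ is right exact are precisely the $K$-admissible $A$-bialgebroids.*

*In ZFC, the assertion "the left closed structures on $\mathrm{Vect}_{\mathbb Q}$ with unit $\mathbb Q$ are precisely the $\mathbb Q$-bialgebras" is equivalent to the non-existence of measurable cardinals.*

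For arbitrary units we need one more definition. A *corner datum* over $A$ consists of an algebra $R$, idempotents $e,f\in R$ with $eRe=A$, and an $R$-bialgebroid $B$, subject to the following condition.

> **(E)** For each of the left $R$-actions $r\cdot z=z\,t(r)$ and $r\cdot z=s(r)z$ on $Z=t(f)Bs(e)$, the action map $Re\otimes (e\cdot Z)\to Z$ is bijective.

**Theorem C (arbitrary units).** *Let $A$ be any algebra.*

1. *Let $*$ be a closed structure with unit $K$. If the right module $A*A$ is finitely generated projective and $K*A$ is projective, then $*\cong *_{B,K}$ for a $K$-admissible $A$-bialgebroid $B$.*
2. *For every corner datum there is a structure on Mod-$A$, unique up to isomorphism, making $M\mapsto Me$ a strong monoidal functor from $(\text{Mod-}R,*_{B,fR})$. It is closed, has unit $fRe$, and has product*
$$M*N=(M\otimes_kN)\otimes_{A\otimes_kA}s(e)t(f)Bs(e)t(e).$$
*Every closed structure on Mod-$A$, whatever its unit, arises in this way.*
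3. *Every small $k$-linear skew monoidal category has a fully faithful strong monoidal functor into $(\text{Mod-}R,*_{B,fR})$, for some algebra $R$, idempotent $f\in R$ and $R$-bialgebroid $B$.*

Theorem C does not assert that $B$ is unique. Section 6 shows that uniqueness can fail and that enlarging the base can be unavoidable. Theorems B and C use no set-theoretic assumption.

### Standard tools

Besides Beck's monadicity theorem, we use two standard results.

**(EW)** (Eilenberg–Watts.) A functor from $(\text{Mod-}A)^n$ to a module category that preserves colimits in each variable is given by tensoring with its value at $(A,\dots,A)$. Natural transformations between such functors correspond to maps of these values commuting with the $n$ left $A$-actions. Hence, if $\mathcal P$ is a full subcategory of finitely generated projectives containing $A$, restriction is an equivalence from such functors to multilinear functors on $\mathcal P^n$.

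**(Sch)** (Schauenburg [Sch, Theorem 5.1].) Given an algebra map $A^{\rm op}\otimes_kA\to B$, bialgebroid structures on $B$ correspond bijectively to monoidal structures on Mod-$B$ for which the forgetful functor to $A$-bimodules is strict monoidal. The action on a tensor product is $(x\otimes y)b=xb_{(1)}\otimes yb_{(2)}$.

## 2. One-sided closedness

Let $*$ be left closed and put $FN=A*N$. This is an $A$-bimodule, with left action induced by $\operatorname{End}(A_A)=A$. By (EW) we identify
$$M\otimes FN=M*N,\qquad x\otimes y=(\hat x*N)(y),\tag{7}$$
where $\hat x:A\to M$ sends $1$ to $x$. This identification is natural in $M$ and $N$.

Call a sequence $(p_m)_{m\in\mathbb N}$ of endomorphisms of a module *summable* if each element is killed by all but finitely many $p_m$. The next lemma is the key step. Its use of a chain condition is in the spirit of Chase [Ch].

**Lemma 2.1.** *Let $(p_m)$ be a summable sequence of endomorphisms of $N$. Assume either that (a) $A$ is left noetherian, or that (b) $A$ is right noetherian, $K$ is a generator and $N$ is free. Then $(Fp_m)$ is summable.*

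*Proof.* Let $N'=N^{(\mathbb N)}$ and $K'=K^{(\mathbb N)}$. Write $\iota_m,\pi_m$ for the injections and projections of either sum. Fix $\omega\in FN$ and put
$$z_m=F(\iota_mp_m)\,\omega\in FN'.$$
We first show that all $z_m$ lie in a finitely generated submodule of $FN'$: a left submodule in case (a), and a right submodule in case (b).

*Case (a).* Summability lets us define
$$g=\sum_m(\iota_m*\iota_m)\,\eta_N\,p_m:N\to K'*N'.$$
Then $(\pi_m*N')g=\eta_{N'}\iota_mp_m$. Put $\beta_m=\varepsilon_A(A*\pi_m):A*K'\to A$. Naturality of $\gamma$ and axiom (4) give
$$(\beta_m*N')\,\gamma_{A,K',N'}\,Fg=(\varepsilon_A*N')\,\gamma_{A,K,N'}\,(A*\eta_{N'})\,F(\iota_mp_m)=F(\iota_mp_m).$$
By (7), the element $\gamma_{A,K',N'}(Fg(\omega))$ is a finite sum $\sum_jx_j\otimes y_j$, with $x_j\in A*K'$ and $y_j\in FN'$. Hence
$$z_m=\sum_j\beta_m(x_j)\,y_j\in\sum_jAy_j.$$

*Case (b).* By (5), $\varepsilon_K$ is surjective. By naturality, the image of $\varepsilon_N$ contains the image of every map $K\to N$, so $\varepsilon_N$ is surjective. Since $N$ is free, $\varepsilon_N$ has a section $\nu$. Define
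$$g=\sum_m(\iota_m*\iota_m)\,\nu\,p_m:N\to N'*K'.$$
Then $\varepsilon_{N'}(N'*\pi_m)g=\iota_mp_m$. Naturality of $\gamma$ and axiom (3) give
$$\varepsilon_{FN'}\,(FN'*\pi_m)\,\gamma_{A,N',K'}\,Fg=F(\iota_mp_m).$$
Write $\gamma_{A,N',K'}(Fg(\omega))=\sum_jx_j\otimes y_j$, with $x_j\in FN'$ and $y_j\in FK'$. By (7) and naturality of $\varepsilon$,
$$z_m=\sum_jx_j\,\varepsilon_A\big(F\pi_m(y_j)\big)\in\sum_jx_jA.$$

In either case, the noetherian hypothesis shows that for all large $m$ the element $z_m$ lies in the left, respectively right, submodule generated by the $z_l$ with $l<m$. The bimodule map $F\pi_m$ kills these $z_l$ and sends $z_m$ to $Fp_m(\omega)$. Thus $Fp_m(\omega)=0$ for all large $m$. ∎

**Proof of Theorem A, parts 1 and 2.** We use the ultrafilter argument familiar from the Łoś–Eda theorem on slender modules [EM, Chapter III].

Let $N=\bigoplus_{i\in I}N_i$ with $I$ non-measurable, and with all $N_i$ free in the right noetherian case. By (7) it suffices to show that $\bigoplus_iFN_i\to FN$ is bijective. Applying $F$ to the projections shows that it is injective.

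Fix $\omega\in FN$. For $S\subseteq I$, let $p_S\in\operatorname{End}N$ be the projection onto $\bigoplus_{i\in S}N_i$. Call $S$ *null* if $Fp_S(\omega)=0$. Since $F$ is an additive functor, null sets are closed under subsets and finite unions. Lemma 2.1 gives:

> (†) If each $i\in I$ lies in only finitely many of the sets $S_0,S_1,\dots$, then all but finitely many $S_m$ are null.

In particular, only finitely many singletons are not null. The finite sum $\sum_iFp_{\{i\}}(\omega)$ lies in the image of $\bigoplus_iFN_i$. After subtracting it from $\omega$, we may assume that all singletons are null. We must show that $I$ is null, that is, $\omega=0$.

Null sets are closed under countable unions. Indeed, let $S=\bigcup_mS_m$ with every $S_m$ null. By (†), some tail $S\setminus(S_0\cup\dots\cup S_m)$ is null, so $S$ is null.

Suppose $I$ is not null. Then some non-null set $T$ is not a disjoint union of two non-null sets. Otherwise, repeated splitting would give infinitely many disjoint non-null sets, contradicting (†). Now
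$$\{S\subseteq I: T\setminus S\text{ is null}\}$$
is a countably complete nonprincipal ultrafilter on $I$. This contradiction proves part 1.

For part 2, suppose there is no measurable cardinal and $F$ is right exact. By part 1, the canonical map $N\otimes FA\to FN$ is bijective for all free $N$. Both sides are right exact, so it is bijective for all $N$. Hence $M*-=M\otimes F(-)$ preserves colimits and has a right adjoint. The converse is immediate. Over a semisimple ring every additive functor on Mod-$A$ is exact, which gives the last sentence of part 2. ∎

The final assertion of Theorem A is proved in Example 6.1.

## 3. Every left closed structure comes from an action

### 3.1. From actions to structures

Let $(\mathcal D,\otimes,\mathbb 1)$ be a monoidal category with a strong monoidal functor $U$ to $A$-bimodules. Write $M\triangleleft X=M\otimes UX$, and suppress the coherence isomorphisms. Suppose that
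$$V=K\triangleleft-:\mathcal D\to\text{Mod-}A$$
has a left adjoint $J$, with unit $u$ and counit $c$. Let
$$\varphi_{N,X}:J(N\triangleleft X)\to JN\otimes X$$
be the transpose of $u_N\triangleleft X$. Define
$$M*N=M\triangleleft JN,\qquad\gamma_{L,M,N}=L\triangleleft\varphi_{M,JN},\qquad\eta=u,\qquad\varepsilon_M=M\triangleleft c_{\mathbb 1}.\tag{8}$$
This is the construction of [Pr, Theorem 3.1]. We recall why it works, since we need the identities involved.

Taking transposes gives
$$\varphi_{N,\mathbb 1}=1,\qquad\varphi_{N,X\otimes Y}=(\varphi_{N,X}\otimes Y)\,\varphi_{N\triangleleft X,Y},\qquad(c_{\mathbb 1}\otimes X)\,\varphi_{K,X}=c_X.\tag{9}$$
The middle identity and naturality of $\varphi$ give
$$(\varphi_{M,JN}\otimes X)\,\varphi_{M\triangleleft JN,X}\,J(M\triangleleft\varphi_{N,X})=(JM\otimes\varphi_{N,X})\,\varphi_{M,J(N\triangleleft X)}.\tag{10}$$
Axiom (1) follows from (10) with $X=JP$, and (2) is the definition of $\varphi$. Axiom (3) follows from naturality of $\varphi$ along $c_{\mathbb 1}$. Axiom (4) follows from the last identity of (9) and a triangle identity. Axiom (5) is the other triangle identity.

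The structure (8) is left closed. It is closed if $U$ preserves colimits.

Now take $\mathcal D=\text{Mod-}B$ for an $A$-bialgebroid $B$. Then $VX\cong X\otimes_B(K\otimes B)$. This functor has a left adjoint exactly when it preserves limits. That happens exactly when $K\otimes B$ is flat and finitely presented, that is, when $B$ is $K$-admissible. In that case
$$JN=N\otimes\operatorname{Hom}_B(K\otimes B,B),$$
and (8) defines the closed structure $*_{B,K}$ of (6).

If $K=fA$ for an idempotent $f$, every $B$ is admissible and $JN=N\otimes t(f)B$.

### 3.2. From structures to actions

We now prove a converse. It is a skew version of the strictification of a monoidal category by its module endofunctors [JS].

Let $*$ be left closed. Define a category $\mathcal S=\mathcal S(*)$ as follows. An object is a bimodule $X$ with a natural map
$$\sigma_{M,N}:M*(N\otimes X)\to(M*N)\otimes X$$
such that
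$$(\gamma_{L,M,N}\otimes X)\,\sigma_{L,M*N}\,(L*\sigma_{M,N})=\sigma_{L*M,N}\,\gamma_{L,M,N\otimes X},\tag{S1}$$
$$\sigma_{K,N}\,\eta_{N\otimes X}=\eta_N\otimes X.\tag{S2}$$
Identify a bimodule map $\theta$ with the natural transformation $\theta_M=M\otimes\theta$. It is a morphism $(X,\sigma)\to(X',\sigma')$ if
$$\theta_{M*N}\,\sigma_{M,N}=\sigma'_{M,N}\,(M*\theta_N).$$

Equip $X\otimes Y$ with
$$\sigma^{X\otimes Y}_{M,N}=(\sigma^X_{M,N}\otimes Y)\,\sigma^Y_{M,N\otimes X}.$$
Conditions (S1) and (S2) for this map follow from those for $X$ and $Y$, using naturality of $\sigma^Y$. The formula is associative, with unit $(A,1)$. Thus $\mathcal S$ is monoidal, and the forgetful functor $U$ to bimodules is strict monoidal and reflects isomorphisms.

**Proposition 3.1.** *The functor $V=K\otimes U(-):\mathcal S\to\text{Mod-}A$ has a left adjoint, and the resulting structure (8) is $*$. If $*$ is closed, $U$ creates colimits.*

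*Proof.* Use (7) to identify $-\otimes FN$ with $-*N$, and put
$$JN=(FN,\gamma_{-,-,N}).$$
For this object, (S1) and (S2) are axioms (1) and (2). We show that $\theta\mapsto\theta_K\eta_N$ is a bijection
$$\mathcal S(JN,X)\to\operatorname{Hom}_A(N,K\otimes X).$$

Given $g:N\to K\otimes X$, define
$$\bar g_M=(\varepsilon_M\otimes X)\,\sigma_{M,K}\,(M*g):M*N\to M\otimes X.$$
By naturality, (S1) and (3),
$$\begin{aligned}
\bar g_{L*M}\,\gamma_{L,M,N}
&=(\varepsilon_{L*M}\gamma_{L,M,K}\otimes X)\,\sigma_{L,M*K}\,(L*\sigma_{M,K})\,(L*(M*g))\\
&=((L*\varepsilon_M)\otimes X)\,\sigma_{L,M*K}\,(L*\sigma_{M,K})\,(L*(M*g))\\
&=\sigma_{L,M}\,(L*\bar g_M).
\end{aligned}$$
So $\bar g$ is a morphism of $\mathcal S$. By (S2) and (5),
$$\bar g_K\,\eta_N=(\varepsilon_K\otimes X)\,\sigma_{K,K}\,\eta_{K\otimes X}\,g=g.$$
Conversely, let $\theta:JN\to X$ be a morphism and put $g=\theta_K\eta_N$. By (4),
$$\bar g_M=(\varepsilon_M\otimes X)\,\theta_{M*K}\,\gamma_{M,K,N}\,(M*\eta_N)=\theta_M\,(\varepsilon_M*N)\,\gamma_{M,K,N}\,(M*\eta_N)=\theta_M.$$
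Thus $J$ is left adjoint to $V$, with unit $\eta$.

Taking $X=(A,1)$ and $g=1_K$ shows that $c_{\mathbb 1}$ has components $\varepsilon_M$. Condition (S1) says that $\sigma_{-,N}$ is a morphism $J(N\otimes X)\to JN\otimes X$, and (S2) says that its transpose is $\eta_N\otimes X$. Hence it equals $\varphi_{N,X}$. In particular, $L\triangleleft\varphi_{M,JN}=\gamma_{L,M,N}$. So (8) recovers $*$.

Finally, suppose $*$ is closed, and let $X$ be the colimit of the bimodules underlying a diagram $(X_i,\sigma^i)$ in $\mathcal S$. Then
$$M*(N\otimes X)=\operatorname{colim}_i\,M*(N\otimes X_i),$$
so there is a unique $\sigma$ compatible with the $\sigma^i$. The domains in (S1), in (S2) and in the morphism condition are likewise colimits. These equations can therefore be checked on each $X_i$. It follows that $(X,\sigma)$ lies in $\mathcal S$ and is the colimit there. ∎

**Corollary 3.2.** *Suppose there is an algebra map $A^{\rm op}\otimes_kA\to B$ and an isomorphism $\mathcal S(*)\cong\text{Mod-}B$ commuting with the forgetful functors to bimodules. Then $B$ is a $K$-admissible bialgebroid and $*\cong *_{B,K}$.*

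*Proof.* Transport the monoidal structure of $\mathcal S(*)$ to Mod-$B$. Then apply (Sch), Proposition 3.1 and §3.1. ∎

## 4. Proof of Theorem B

Since $K$ is a generator, $A$ is a direct summand of $K^n$ for some finite $n$.

**Surjectivity.** Let $*$ be closed with unit $K$. Let $U_0,V_0:\mathcal S\to\text{Mod-}k$ send $X$ to the underlying $k$-modules of $X$ and of $K\otimes X$, respectively.

By Proposition 3.1, $V_0$ is represented by $JA$. The functor $U_0=A\otimes-$ is a retract of $V_0^n$. Idempotents split in the cocomplete category $\mathcal S$, so $U_0$ is represented by a retract $Q$ of $(JA)^n$. Hence $U_0$ has the left adjoint $-\otimes_kQ$.

The functor $U_0$ also creates colimits. By Beck's theorem, $\mathcal S$ is isomorphic to the category of algebras of a colimit-preserving monad on Mod-$k$. Thus $\mathcal S\cong\text{Mod-}B(*)$ for an algebra $B(*)$.

The two $A$-actions are natural endomorphisms of $U_0$, so they are induced by an algebra map $A^{\rm op}\otimes_kA\to B(*)$. By Corollary 3.2, $B(*)$ is an admissible bialgebroid and $*\cong *_{B(*),K}$.

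**Injectivity.** An isomorphism of structures induces a strict monoidal isomorphism of their categories $\mathcal S$ over bimodules. So $B(*)$ depends, up to isomorphism, only on the isomorphism class of $*$. It remains to show that $B(*_{B,K})\cong B$ for every admissible $B$.

Define
$$\Phi:\text{Mod-}B\to\mathcal S(*_{B,K}),\qquad\Phi X=(X,\sigma),\qquad\sigma_{M,N}=M\triangleleft\varphi_{N,X}.$$
Condition (S1) follows from (10), and (S2) is the definition of $\varphi$. By (9), $\Phi$ is strict monoidal. By (8), it commutes with the functors $V$, with their left adjoints $J$, and with the units. The two adjunctions therefore induce the same monad on Mod-$A$, and $\Phi$ commutes with the comparison functors.

Both categories are cocomplete, and both functors $V$ preserve colimits. Both reflect isomorphisms, since $A$ is a summand of $K^n$. Hence both are monadic, and $\Phi$ is an equivalence.

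Since $\Phi$ commutes with the forgetful functors, it is restriction along a map $\psi:B(*_{B,K})\to B$ of algebras under $A^{\rm op}\otimes_kA$. An algebra is recovered from the natural endomorphisms of the forgetful functor on its modules, so $\psi$ is bijective. Since $\Phi$ is strict monoidal, (Sch) shows that $\psi$ is an isomorphism of bialgebroids. ∎

## 5. Proof of Theorem C

For a closed structure put $H=A*A$. The two variables of $*$ give commuting left actions $\cdot_1$ and $\cdot_2$ on the right module $H$. By (EW),
$$M*N=(M\otimes_kN)\otimes_{A\otimes_kA}H.$$
Write $[m,n,h]$ for elementary tensors, and identify $[1,1,h]$ with $h$.

### 5.1. Proof of part 1

We give generators and relations for $B$, in the manner of the Faddeev–Reshetikhin–Takhtajan construction. For ordinary monoidal categories, compare [Hay] and [Hai].

Let $X$ be a bimodule. By (EW), a natural map $\sigma$ as in §3.2 is the same as a $k$-linear map
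$$\tau:X\otimes_kH\to H\otimes X,\qquad\tau(x\otimes h)=\sigma_{A,A}[1,x,h],$$
satisfying
$$\begin{aligned}
\tau(xa\otimes h)&=\tau(x\otimes a\cdot_2h),&\tau(x\otimes ha)&=\tau(x\otimes h)a,\\
\tau(x\otimes a\cdot_1h)&=a\cdot_1\tau(x\otimes h),&\tau(ax\otimes h)&=a\cdot_2\tau(x\otimes h).
\end{aligned}\tag{11}$$

Choose a finite dual basis $h_i\in H$, $\xi_i\in\operatorname{Hom}_A(H,A)$. Every element of $H\otimes X$ is uniquely of the form $\sum_ih_i\otimes x_i$ with $x_i=\sum_j\xi_i(h_j)x_j$.

Let $E$ be the algebra obtained from $A^{\rm op}\otimes_kA$ by freely adjoining symbols $b_i(h)$, $k$-linear in $h\in H$, subject to
$$b_i(h)=\sum_jb_j(h)\,t(\xi_i(h_j)).$$
A right $E$-module is exactly a bimodule $X$ with an arbitrary $k$-linear map $\tau$, through the formula
$$\tau(x\otimes h)=\sum_ih_i\otimes x\,b_i(h).$$
The $E$-linear maps are the bimodule maps commuting with $\tau$.

Assume (11). By (EW), conditions (S1) and (S2) need only be imposed at $L=M=N=A$. For $g,h\in H$, write as finite sums
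$$\gamma_{A,A,A}[1,g,h]=\sum[h',1,g'],\qquad\eta_A(1)=\sum[v,1,h''].$$
Then (S1) and (S2) say that, for all $x\in X$ and $g,h\in H$,
$$\sum_{i,j}\gamma_{A,A,A}[1,h_i,h_j]\otimes x\,b_i(g)b_j(h)=\sum\sum_i[h',1,h_i]\otimes x\,b_i(g'),\tag{12}$$
$$\sum\sum_i[v,1,h_i]\otimes x\,b_i(h'')=\eta_A(1)\otimes x.\tag{13}$$

Each condition in (11)–(13) has the form
$$\sum_lw_l\otimes xp_l=0\ \text{ in }W\otimes X\quad\text{for all }x\in X,$$
where $w_l\in W$ and $p_l\in E$ do not depend on $X$. Here $W$ is one of $H$, $H*A\cong H\otimes H$ and $K*A$. All three are projective right modules, so the maps $\xi\otimes X$, for $\xi\in\operatorname{Hom}_A(W,A)$, are jointly injective. The condition therefore says that $X$ is annihilated by all the elements
$$\sum_lp_l\,t(\xi(w_l))\in E.$$
Let $B$ be the quotient of $E$ by the ideal that these elements generate. Then $\mathcal S(*)\cong\text{Mod-}B$ over bimodules, and Corollary 3.2 applies. ∎

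### 5.2. Enlarging the base

**Lemma 5.1.** *Let $\mathcal C$ be a skew monoidal category with countable direct sums, preserved by $*$ in each variable. Let $G_0$ be an object having the unit $K$ as a summand. Then there is an object $G$ having $G_0$ as a summand, with the following properties.*

1. *The full subcategory $\mathcal P$ of retracts of finite direct sums of copies of $G$ is closed under $*$.*
2. *Let $R=\operatorname{End}G$, and let $f\in R$ be the projection onto $K$. For some $R$-bialgebroid $B$, the functor $\mathcal C(G,-):\mathcal P\to(\text{Mod-}R,*_{B,fR})$ is fully faithful and strong monoidal.*

*Proof.* Let $G$ be the direct sum of all nonempty bracketed products of copies of $G_0$:
$$G=G_0\oplus(G_0*G_0)\oplus\big((G_0*G_0)*G_0\big)\oplus\big(G_0*(G_0*G_0)\big)\oplus\cdots.$$
Each bracketed word of length at least two is uniquely a product of two bracketed words. Hence $G\cong G_0\oplus(G*G)$, which proves the first property.

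The functor $\mathcal C(G,-)$ identifies $\mathcal P$ with a full subcategory of finitely generated projective $R$-modules. It sends $G$ to $R$ and $K$ to $fR$. By (EW), the product of $\mathcal P$ extends to a product $\circledast$ on Mod-$R$ preserving colimits in each variable.

Iterates of $\circledast$ also preserve colimits in each variable, and they restrict to the iterates of $*$ on $\mathcal P$. By (EW) again, $\gamma,\eta,\varepsilon$ extend uniquely and satisfy (1)–(5).

The modules $R\circledast R\cong\mathcal C(G,G*G)$ and $fR\circledast R\cong\mathcal C(G,K*G)$ are finitely generated projective. Part 1 of Theorem C now gives $\circledast\cong *_{B,fR}$. ∎

### 5.3. Proof of part 2

Take a corner datum. Write $\circledast=*_{B,fR}$ and $qM=Me$. By §3.1,
$$q(M\circledast N)=(M\otimes_kN)\otimes_{R\otimes_kR}Z.$$
Put $Z_0=s(e)t(f)Bs(e)t(e)$. Apply (E) for the first action to $Z$. Then apply it for the second action to the direct summand $Zt(e)$. This gives
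$$Z\cong(Re\otimes_kRe)\otimes_{A\otimes_kA}Z_0.$$
Therefore $q(M\circledast N)\cong qM*qN$ naturally, where $*$ is the closed product in the statement.

The functor $q$ has the fully faithful left adjoint $-\otimes eR$. Hence precomposition with $q\times\dots\times q$ is fully faithful on natural transformations. Consequently $\gamma,\eta,\varepsilon$ descend uniquely along $q$, and their axioms descend too. The unit is $q(fR)=fRe$. The same full faithfulness shows that the structure is unique up to isomorphism.

Conversely, let $*$ be any closed structure on Mod-$A$, with unit $K$. Apply Lemma 5.1 with $G_0=A\oplus K$, and let $e\in R$ be the projection onto $A$. Then $eRe=A$, and
$$q\operatorname{Hom}_A(G,P)\cong\operatorname{Hom}_A(A,P)=P$$
naturally in $P\in\mathcal P$. Thus, on the image of $\mathcal P$, the functor $q$ is inverse to a strong monoidal equivalence. It is therefore strong monoidal there.

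Since $q$ preserves colimits, (EW) extends the isomorphism $q(M\circledast N)\cong qM*qN$ to all $R$-modules, together with its compatibility with $\gamma,\eta,\varepsilon$.

It remains to check (E). The functor $q$ inverts the multiplication map $\mu:Re\otimes eR\to R$. Being strong monoidal, it also inverts $\mu\circledast R$ and $R\circledast\mu$. Their images under $q$ are the two maps in (E). ∎

### 5.4. Proof of part 3

Let $\mathcal A$ be a small skew monoidal category. Let $\mathcal C$ be its category of formal direct sums. Its objects are set-indexed families in $\mathcal A$, and
$$\mathcal C\big((X_i),(Y_j)\big)=\prod_i\bigoplus_j\mathcal A(X_i,Y_j).$$
Put $(X_i)*(Y_j)=(X_i*Y_j)_{i,j}$ and define $\gamma,\eta,\varepsilon$ componentwise. This product preserves direct sums in each variable, and $\mathcal A\to\mathcal C$ is fully faithful and strong monoidal.

Apply Lemma 5.1 with $G_0$ the sum of all objects of $\mathcal A$. Then $\mathcal A\subseteq\mathcal P$, and the result follows. ∎

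## 6. Sharpness

Except in Example 6.3, $k$ is a field.

**Example 6.1 (measurable cardinals).** This example completes the proof of Theorem A. Ultrapowers play a similar role in the work of Trnková and Blass on exact endofunctors of sets [Bl].

Let $\mathcal U$ be a $\kappa$-complete nonprincipal ultrafilter on a measurable cardinal $\kappa>|k|$. For a vector space $X$, put $\Gamma X=X^\kappa/\mathcal U$. Every function from $\kappa$ to a set of smaller cardinality is constant on a member of $\mathcal U$. Hence $\Gamma k=k$, and $\Gamma$ preserves countable direct sums.

The natural map $\Gamma X\otimes_k\Gamma Y\to\Gamma(X\otimes_kY)$ is surjective, because any family of tensors has constant rank almost everywhere.

For injectivity, let $x^1,\dots,x^r\in X^\kappa$ have linearly independent classes. Each nontrivial linear combination of them is nonzero almost everywhere, and there are fewer than $\kappa$ such combinations. So $x^1_i,\dots,x^r_i$ are independent for almost all $i$. If $\sum_jx^j_i\otimes y^j_i=0$ almost everywhere, then every $y^j$ vanishes almost everywhere. Thus $\Gamma$ is strong monoidal.

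Let $\mathcal D$ be the category of pairs $(X,\ a:\Gamma X\to X)$. It is monoidal under
$$(X,a)\otimes(Y,b)=(X\otimes_kY,\ a\otimes b).$$
Since $\Gamma$ preserves countable sums, the forgetful functor has the left adjoint $N\mapsto\bigoplus_{n\ge0}\Gamma^nN$. By §3.1,
$$M*N=M\otimes_k\bigoplus_{n\ge0}\Gamma^nN$$
is a left closed structure with unit $k$.

The class of the standard basis $(e_i)_{i\in\kappa}$ in $\Gamma(k^{(\kappa)})$ is nonzero, but every coordinate projection kills it. So $\Gamma$ does not preserve the direct sum $k^{(\kappa)}$. As $\Gamma$ is a summand of $k*-$, the structure is not right closed. ∎

**Example 6.2 (the noetherian hypothesis cannot be omitted).** Let $G=k^{(\mathbb N)}$ and $A=\operatorname{End}_kG$. The functor $\operatorname{Hom}_k(G,-):\mathrm{Vect}_k\to\text{Mod-}A$ is fully faithful. Its left adjoint $-\otimes G$ is exact, since $G\cong Ae$ for a rank-one idempotent $e$.

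Call the modules in its essential image *complete*. They are closed under summands and $\aleph_1$-directed colimits. Each complete module $\operatorname{Hom}_k(G,W)$ is an $\aleph_1$-directed union of modules isomorphic to summands of $A$, namely the $\operatorname{Hom}_k(G,W_0)$ with $W_0\subseteq W$ of at most countable dimension.

Let $\mathcal D$ consist of the bimodules that are complete as right modules. It contains $A$. For $X,Y\in\mathcal D$, the right module $X\otimes Y$ is an $\aleph_1$-directed colimit of summands of $Y$, so $X\otimes Y\in\mathcal D$. The forgetful functor $\mathcal D\to\text{Mod-}A$ has the left adjoint
$$JN=\operatorname{Hom}_k\big(G,\ A\otimes_k(N\otimes G)\big).$$
By §3.1 we obtain a left closed structure with unit $A$. The functor $A*-=J$ is exact but does not preserve countable direct sums.

**Example 6.3 (right exactness cannot be omitted).** Take $A=k=\mathbb Z$, and let $\mathcal D$ be the category of torsion-free abelian groups. Then §3.1 gives
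$$M*N=M\otimes(N/\text{torsion}).$$
This structure is left closed with unit $\mathbb Z$, but $\mathbb Z*-$ is not right exact.

**Example 6.4 (the two sides are not symmetric).** The functor $M\mapsto M^{\mathbb N}$ is a monoidal comonad on $\mathrm{Vect}_k$. Its monoidal structure is pointwise, and its comonad structure comes from the monoid $(\mathbb N,+)$. By the dual of [Sz12, Proposition 7.2], a monoidal comonad $C$ gives a structure $M*N=N\otimes_kCM$ with unit $k$. Here this structure is right closed and exact in both variables, but it is not left closed.

**Example 6.5 (non-projective generators occur).** Let $K\neq0$ be a finite-dimensional $A$-module and $H_0$ a bialgebra. Take $\mathcal D=\text{Mod-}H_0$ and $UX=A\otimes_kX$. The functor $VX=K\otimes_kX$ has the left adjoint $N\mapsto(N\otimes K^\vee)\otimes_kH_0$, where $K^\vee=\operatorname{Hom}_k(K,k)$. So $K$ is the unit of a closed structure.

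For $A=k[x]/(x^2)$ and $K=A\oplus k$, this unit is a generator that is not projective.

**Example 6.6 (Theorem B fails for non-generators, even projective ones).** Let $A=k\times k$, $f=(1,0)$ and $K=fA$.

*Injectivity fails.* The category of all bimodules is Mod-$B$ for the four-dimensional bialgebroid $B=A^{\rm op}\otimes_kA$, and $JN=Af\otimes_kN$. The bimodules with $(1-f)Xf=0$ form a monoidal subcategory containing every $JN$. They are the modules over a three-dimensional bialgebroid, which therefore defines the same structure.

*Surjectivity fails.* We first record a necessary condition. For any bialgebroid $B$, the structure $*_{B,fA}$ has $H=t(f)B$. Since $\varphi$ is $B$-linear,
$$\gamma_{A,A,A}[1,g,h]=[\,t(f)h_{(1)},\,1,\,g\,h_{(2)}\,].$$
Hence the structure has the following property, which is invariant under isomorphism.

> (‡) For each $h\in H$ there is a finitely generated submodule $W\subseteq H$ such that $\gamma_{A,A,A}[1,g,h]$ lies in the image of $W*A\to H*A$ for all $g\in H$.

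Now let $D$ have basis $(\delta_x)_{x\in\mathbb Z}$. On $\mathrm{Vect}_k$ put $M\circ N=M\otimes_kN\otimes_kD$, with the invertible associator
$$[l,[m,n,\delta_x],\delta_y]\mapsto[[l,m,\delta_{y-x}],n,\delta_x].$$
The pentagon holds, since both of its sides give
$$[a,[b,[c,d,\delta_x],\delta_y],\delta_z]\mapsto[[[a,b,\delta_{z-y}],c,\delta_{y-x}],d,\delta_x].$$
Adjoining a unit gives a closed monoidal structure on $\text{Mod-}A=\mathrm{Vect}_k\times\mathrm{Vect}_k$, with unit $K$ and product
$$(M_0,M_1)*(N_0,N_1)=\big(M_0\otimes_kN_0,\ (M_0\otimes_kN_1)\oplus(M_1\otimes_kN_0)\oplus(M_1\circ N_1)\big).$$
On summands involving a factor with index $0$, the associator is the canonical one.

Here $D\subseteq H$, and
$$\gamma_{A,A,A}[1,\delta_x,\delta_0]=[\delta_{-x},1,\delta_x].$$
Property (‡) for $h=\delta_0$ would force the finite-dimensional space $W$ to contain every $\delta_{-x}$. So this structure comes from no $A$-bialgebroid. In particular, the enlargement of the base in Theorem C cannot be avoided.
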